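\documentclass[12pt]{article}
\usepackage{mathptmx}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pr}[2]{(#1\,|\,#2)}

\begin{document}
\title{An elementary answer to Salter's question on the image of the
Burau representation of $B_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In 2021, Salter asked whether the image of the Burau
representation fills a certain unitary group up to its center. In 2024,
Lee gave two types of counterexamples for $B_4$, on the hypothesis that
its Burau representation is faithful. We give a short proof of both of
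Lee's theorems that does not use faithfulness. Each counterexample is
built from one explicit unitary reflection, and is detected by comparing
its first-order expansion at $t=1$ with its value at $t=-1$. All
computations can be checked by hand.
\end{abstract}

\section{Introduction}

Let $B_n$ be the \emph{braid group} with standard generators
$\sigma_1,\dots,\sigma_{n-1}$, and put $\Lambda:=\Z[t,t^{-1}]$. The
\emph{unreduced Burau representation}
$\beta_{n,u}:B_n\to\mathrm{GL}(n,\Lambda)$ is defined by
\[
\sigma_i\mapsto I_{i-1}\oplus
\begin{pmatrix}1-t&t\\1&0\end{pmatrix}\oplus I_{n-i-1}.
\]
We let matrices act on row vectors. Restricting to the vectors with
coordinate sum zero gives the \emph{reduced} representation
$\beta_{n,r}$. The choice of a basis for it will play no role.

The problem of describing the Burau image goes back to Birman's book of
1974 \cite[Research Problem 14]{Birman}. Ten years later, Squier
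\cite{Squier} found an invariant Hermitian form. In Salter's version
\cite{Salter}, its matrix $J_n$ has entries $1$ on the diagonal, $-t^{-1}$
above it and $-t$ below it, and every $A\in\beta_{n,u}(B_n)$ satisfies
\begin{equation}\label{eq:unitary}
\overline{A}J_nA^{T}=J_n,
\end{equation}
where the bar replaces $t$ by $t^{-1}$. Salter combined
\eqref{eq:unitary} with the other evident constraints to define a group
$\Gamma_n$ and its reduced form $\Gamma_n'$ (see
Definition~\ref{def:gamma}). Writing $\overline{\Gamma_n}$ and
$\overline{\Gamma_n'}$ for their quotients by their centers, his question
is whether the induced maps
\[
\overline{\beta_{n,u}}:B_n\to\overline{\Gamma_n},\qquad
\overline{\beta_{n,r}}:B_n\to\overline{\Gamma_n'}
\]
are onto.

In 2024, Lee showed that the answer is no for $n=3$ \cite{Lee3}, and that
it is no for $n=4$ if the Burau representation of $B_4$ is faithful
\cite[Theorems 1.1 and 1.2]{Lee4}. A proof of this faithfulness is given
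in a 2026 preprint of Bharathram, Birman and Brendle \cite{BBB}. Here we
prove Lee's two theorems on $B_4$ directly, using none of these results.
The statements below contain his, with the hypothesis removed and the
conclusion extended to all nonzero powers.

\begin{theorem}\label{thm:1}
Some element of $\overline{\Gamma_4}$ commutes with
$\overline{\beta_{4,u}}\bigl((\sigma_3\sigma_2\sigma_3)^2\bigr)$ and has
no nonzero power in $\overline{\beta_{4,u}}(B_4)$. The same holds for
$\overline{\Gamma_4'}$ and $\overline{\beta_{4,r}}$.
\end{theorem}

\begin{theorem}\label{thm:2}
Some element of $\overline{\Gamma_4}$ commutes with
$\overline{\beta_{4,u}}(\sigma_3)$ and has no nonzero power in
$\overline{\beta_{4,u}}(B_4)$. The same holds for $\overline{\Gamma_4'}$
and $\overline{\beta_{4,r}}$.
\end{theorem}

In particular, the image has infinite index. The further results of
\cite{Lee4}, which concern faithfulness and buildings, are not treated
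here.

Lee uses faithfulness to reduce each theorem to a membership problem for
$2\times2$ matrices, by way of the braid Torelli group in the first case
and the centralizer of $\sigma_3$ in the second. He solves these problems
with free product decompositions of quaternionic groups over
$\Q[t,t^{-1}]$, and finds his examples by an algorithm on a tree.

Our proof rests on one observation instead. The Burau matrix of a pure
braid modulo $(t-1)^2$ determines its class in the abelianization of the
pure braid group. On four strands, the value at $t=-1$ gives an element
of the level $2$ subgroup of $\mathrm{SL}(2,\Z)$, and this subgroup maps
onto $\Z$. So the expansion at $t=1$ predicts an integer that is read off
at $t=-1$. We write down two elements of $\Gamma_4$ for which the
prediction is $0$, while the actual values are $-16$ and $48$.

The separate ingredients are known. The expansion at $t=1$ is the first
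layer of Salter's filtration \cite{Salter}. The relation between pure
braids and level $2$ is due to Arnol'd (see \cite{BM}), and Lee evaluates
the whole of $\Gamma_3$ at $t=-1$ in \cite[Section 3]{Lee3}. It is also
standard to regard the Burau generators as unitary reflections (see, for
example, \cite{McMullen}). What we add is the comparison of the two
evaluations, and the two reflections that fail it.

Section 2 sets up the reflections and the comparison. Theorem~\ref{thm:1}
is proved in Section 3 and Theorem~\ref{thm:2} in Section 4. These two
sections are independent, and Section 4 is the quicker route to a
negative answer.

\section{Reflections and Two Evaluations}

From now on, write $\beta:=\beta_{4,u}$ and $J:=J_4$, and put
\[
v:=(t,t^2,t^3,t^4),\qquad \vec{1}:=(1,1,1,1)^T,\qquad
V:=\{x\in\Lambda^4: x\vec{1}=0\}.
\]
The vectors $\alpha_i:=e_i-e_{i+1}$ for $i=1,2,3$ form a basis of $V$.
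Relation \eqref{eq:unitary} says that $A$ preserves the Hermitian form
$\overline{x}Jy^T$. Since $Jv^T=-(t^2+t^3)\vec{1}$, the module $V$ is the
orthogonal complement of $v$.

\begin{definition}[{\cite{Salter}, in the convention of \cite{Lee4}}]
\label{def:gamma}
The group $\Gamma_4$ consists of all $A\in\mathrm{GL}(4,\Lambda)$ such
that $vA=v$, $A\vec{1}=\vec{1}$, $\overline{A}JA^T=J$, and $A|_{t=1}$ is a
permutation matrix. The group $\Gamma_4'$ consists of the restrictions of
these matrices to $V$.
\end{definition}

As $V$ and $v$ span $\Q(t)^4$, an element of $\Gamma_4$ is determined by
its restriction to $V$. Restriction is therefore an isomorphism
$\Gamma_4\to\Gamma_4'$ carrying $\beta$ to $\beta_{4,r}$, and it is enough
to prove the unreduced half of each theorem.

For $w\in V$ and $x\in\Lambda^4$, we rescale the form by setting
$\pr{w}{x}:=\overline{w}Jx^T/(1+t^{-1})$. Subtracting consecutive rows of
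$J$ gives
\begin{equation}\label{eq:pairing}
\pr{\alpha_i}{x}=tx_i-x_{i+1},
\end{equation}
so $\pr{w}{x}$ always lies in $\Lambda$. It is conjugate-linear in $w$ and
linear in $x$, and $\pr{x}{w}=t\,\overline{\pr{w}{x}}$ when $x\in V$. The
nonzero values on the basis of $V$ are
\begin{equation}\label{eq:gram}
\pr{\alpha_i}{\alpha_i}=1+t,\qquad
\pr{\alpha_i}{\alpha_{i+1}}=-1,\qquad
\pr{\alpha_{i+1}}{\alpha_i}=-t.
\end{equation}

\begin{definition}
A \emph{root} is a vector $w\in V$ with $\pr{w}{w}=1+t$. Its
\emph{reflection} is the $4\times4$ matrix $R_w$ over $\Lambda$ defined by
\[
xR_w:=x-\pr{w}{x}\,w.
\]
\end{definition}

By \eqref{eq:pairing}, we have $R_{\alpha_i}=\beta(\sigma_i)$. If $w$ is a
root, then so are $\pm t^kw$ and $wA$ for $A\in\Gamma_4$, and the
definition gives
\begin{equation}\label{eq:conj}
R_{\pm t^kw}=R_w,\qquad R_{wA}=A^{-1}R_wA.
\end{equation}

\begin{lemma}\label{lem:root}
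Let $w$ be a root. Then $R_w\in\Gamma_4$. Moreover, $w|_{t=1}=e_i-e_j$ for
some $i\ne j$, the matrix $R_w|_{t=1}$ is the transposition $(i\;j)$, and
\begin{equation}\label{eq:square}
R_w^2\equiv I+(t-1)(e_i-e_j)^T(e_i-e_j)\pmod{(t-1)^2}.
\end{equation}
\end{lemma}

\begin{proof}
Over $\Q(t)$, the map $R_w$ multiplies $w$ by $-t$ and fixes its
orthogonal complement, which contains $v$. Hence $R_w$ is unitary, fixes
$v$, and has determinant $-t\in\Lambda^\times$. It preserves coordinate
sums because $w\in V$, so $R_w\vec{1}=\vec{1}$.

At $t=1$, the pairing \eqref{eq:pairing} becomes the dot product. Thus
$w|_{t=1}$ is an integer vector of squared length $2$ and coordinate sum
$0$. It is therefore some $e_i-e_j$, and $R_w|_{t=1}$ exchanges the $i$th
and $j$th coordinates. Finally, $wR_w=-tw$ gives
$xR_w^2=x+(t-1)\pr{w}{x}\,w$, which implies \eqref{eq:square}.
\end{proof}

The next lemma takes care of the center. Recall that
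$(\sigma_1\sigma_2\sigma_3)^4$ is central in $B_4$, and that
$(\sigma_3\sigma_2\sigma_3)^2$ is central in
$\langle\sigma_2,\sigma_3\rangle$ \cite[Theorem 1.24]{KT}.

\begin{lemma}\label{lem:center}
\mbox{}
\begin{enumerate}
\item[(a)] If $C\in\Gamma_4$ commutes with $\beta(\sigma_i)$ and
$\beta(\sigma_{i+1})$, then it multiplies $\alpha_i$ and $\alpha_{i+1}$ by
the same unit $\pm t^k$.
\item[(b)] If $Z$ is central in $\Gamma_4$, then $Z^4\in\beta(B_4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $j=i,i+1$, the matrix $C$ maps the image $\Lambda\alpha_j$ of
$\beta(\sigma_j)-I$ onto itself. So $\alpha_jC=\lambda_j\alpha_j$ with
$\lambda_j\in\Lambda^\times=\{\pm t^k\}$. Since $C$ preserves
$\pr{\alpha_i}{\alpha_{i+1}}=-1$, we get
$\overline{\lambda_i}\lambda_{i+1}=1$, that is, $\lambda_i=\lambda_{i+1}$.

(b) By (a), $Z$ acts on $V$ as a scalar $\pm t^k$. Likewise
$D:=\beta\bigl((\sigma_1\sigma_2\sigma_3)^4\bigr)$ acts on $V$ as a scalar,
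which is $t^4$ because its cube is $\det D=t^{12}$. Hence $Z^4=D^k$.
\end{proof}

We now evaluate at $t=-1$, where $v$ becomes $-(\alpha_1+\alpha_3)$.
Setting $t=-1$ in $V$ and factoring out this vector gives the surjection
\[
\pi:V\to\Z^2,\qquad
a_1\alpha_1+a_2\alpha_2+a_3\alpha_3\mapsto(a_1-a_3,\;a_2)|_{t=-1}.
\]
Since $\Gamma_4$ preserves $V$ and fixes $v$, there is a homomorphism
$\psi:\Gamma_4\to\mathrm{GL}(2,\Z)$ with $\pi(xA)=\pi(x)\psi(A)$. For
$w,x\in V$, the values \eqref{eq:gram} show that
$\pr{w}{x}|_{t=-1}=-\det(\pi(w),\pi(x))$. Hence, for a root $w$,
\begin{equation}\label{eq:psi}
\psi(R_w)=\begin{pmatrix}1-cd&-d^2\\c^2&1+cd\end{pmatrix},
\qquad\text{where }(c,d)=\pi(w).
\end{equation}
In particular,
\[
\psi\beta(\sigma_1)=\psi\beta(\sigma_3)=
L:=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
\psi\beta(\sigma_2)=U:=\begin{pmatrix}1&-1\\0&1\end{pmatrix}.
\]

Let $G$ be the normal subgroup of $\mathrm{SL}(2,\Z)$ consisting of the
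matrices congruent to $I$ modulo $2$. It is classical that $L^2$ and $U^2$
generate a free group of rank $2$, and that
$G=\{\pm I\}\times\langle L^2,U^2\rangle$ \cite{Sanov}. So we may define a
homomorphism
\[
\chi:G\to\Z,\qquad \chi(L^2)=1,\quad\chi(U^2)=\chi(-I)=0.
\]

\begin{lemma}\label{lem:test}
Suppose that $A\in\Gamma_4$ satisfies
\[
A\equiv I\pmod{(t-1)^2},\qquad\psi(A)\in G,\qquad\chi\psi(A)\ne0.
\]
Then the class of $A$ in $\overline{\Gamma_4}$ has no nonzero power in
$\overline{\beta_{4,u}}(B_4)$.
\end{lemma}

\begin{proof}
Suppose otherwise. By Lemma~\ref{lem:center}(b), some nonzero power of $A$
lies in $\beta(B_4)$ itself. The three assumptions pass to nonzero powers,
so we may assume that $A=\beta(b)$ for a braid $b$. As $A|_{t=1}=I$, this
braid is pure.

The pure braid group is generated by the squares of the six braids
\[
\tau_{ij}:=(\sigma_{j-1}\cdots\sigma_{i+1})\,\sigma_i\,
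(\sigma_{j-1}\cdots\sigma_{i+1})^{-1},\qquad1\le i<j\le4
\]
(see \cite[Section 1.3]{KT}). Write $b$ as a word in these squares, and
let $m_{ij}$ be the exponent sum of $\tau_{ij}^2$ in this word. By
\eqref{eq:conj}, $\beta(\tau_{ij})$ is the reflection of a root, and its
permutation is $(i\;j)$. So \eqref{eq:square} gives
\[
A\equiv I+(t-1)\sum_{i<j}m_{ij}(e_i-e_j)^T(e_i-e_j)\pmod{(t-1)^2}.
\]
The $(i,j)$-entry of the sum is $-m_{ij}$, so every $m_{ij}$ is zero.

On the other hand, $\psi\beta(\tau_{ij}^2)$ is conjugate in
$\mathrm{SL}(2,\Z)$ to $L^2$ or $U^2$, and thus lies in $G$. Therefore
\[
\chi\psi(A)=\sum_{i<j}m_{ij}\,\chi\psi\beta(\tau_{ij}^2)=0,
\]
a contradiction.
\end{proof}

\section{A Hereditary Counterexample}

The first example comes from a root supported on the last three strands.
Define
\begin{align*}
p&:=(1-t)(1+t^2)(1-t+t^2-t^3+t^4),\\
u&:=(1+2t^3)\,\alpha_2+(1+t)(1+t^3)\,\alpha_3.
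\end{align*}

\begin{lemma}\label{lem:y}
The vector $y:=\alpha_3-pu$ is a root.
\end{lemma}

\begin{proof}
From \eqref{eq:gram}, we have $\pr{\alpha_2}{u}=(1+t)t^3$ and
\[
f:=\pr{\alpha_3}{u}=-t(1+2t^3)+(1+t)^2(1+t^3)=1+t+t^2+t^3+t^5.
\]
It follows that $\pr{u}{\alpha_3}=t\overline{f}$ and
$\pr{u}{u}=(1+t)t^{-4}g$, where
\[
g:=t^4(2+t^3)+(1+t^3)f=1+t+t^2+2t^3+3t^4+2t^5+t^6+t^7+t^8.
\]
Since $\overline{p}=-t^{-7}p$, we obtain
\begin{align*}
\pr{y}{y}-(1+t)
&=-pf-t\,\overline{p}\,\overline{f}+p\,\overline{p}\,(1+t)t^{-4}g\\
&=t^{-11}p\,\bigl(t^5\overline{f}-t^{11}f-(1+t)pg\bigr).
\end{align*}
The last factor vanishes, because
\begin{align*}
(1+t)pg&=(1+t^5)(1-t+t^2-t^3)\,g\\
&=(1+t^5)(1+t^2+t^3+t^4-t^7-t^8-t^9-t^{11})\\
&=(1+t^2+t^3+t^4+t^5)-t^{11}(1+t+t^2+t^3+t^5).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
We compare $y$ with the roots
\[
y_k:=\alpha_3\,\beta(\sigma_2)^k=\alpha_3+\frac{1-(-t)^k}{1+t}\,\alpha_2,
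\qquad k\in\Z,
\]
for which $R_{y_k}=\beta(\sigma_2^{-k}\sigma_3\sigma_2^{k})$ by
\eqref{eq:conj}. Modulo $(t-1)^2$ we have $p\equiv-2(t-1)$, and
$u|_{t=1}=3\alpha_2+4\alpha_3$. Hence
\[
y\equiv\alpha_3+(t-1)(6\alpha_2+8\alpha_3)\equiv t^8y_{-12}
\pmod{(t-1)^2}.
\]
The ideal $(t-1)^2\Lambda$ is stable under the bar, so congruent roots
have congruent reflections. Thus the element
\[
A:=R_y\,R_{y_{-12}}^{-1}
=R_y\,\beta(\sigma_2^{12}\sigma_3^{-1}\sigma_2^{-12})
\]
of $\Gamma_4$ is congruent to $I$ modulo $(t-1)^2$.

At $t=-1$ we have $p=20$ and $u=-\alpha_2$, so $\pi(y)=\pi(y_{20})$. By
\eqref{eq:psi}, $\psi(R_y)=\psi(R_{y_{20}})=U^{-20}LU^{20}$. Using
\[
LU^2L^{-1}=\begin{pmatrix}3&-2\\2&-1\end{pmatrix}=-U^{-2}L^{-2},
\]
we find
\[
\psi(A)=U^{-20}\,LU^{32}L^{-1}\,U^{-12}
=U^{-20}\,(U^{-2}L^{-2})^{16}\,U^{-12}.
\]
So $\psi(A)\in G$ and $\chi\psi(A)=-16$, and Lemma~\ref{lem:test} applies.

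Finally, $C:=\beta\bigl((\sigma_3\sigma_2\sigma_3)^2\bigr)$ commutes with
$\beta(\sigma_2)$ and $\beta(\sigma_3)$. By Lemma~\ref{lem:center}(a) it
multiplies $y$ by a unit, so by \eqref{eq:conj} it commutes with $R_y$.
Hence it commutes with $A$.
\end{proof}

\begin{remark}
The matrix $A$ has the block form $1\oplus A'$, so it is hereditary in the
sense of \cite[Section 2]{Lee4}. The root $y$ was found by multiplying
$2\times2$ unitary similitudes over $\Q[t,t^{-1}]$, chosen so that the
denominators cancel. Looking for integral elements among such products is
Lee's idea \cite{Lee3,Lee4}. The proof above does not depend on how $y$
was found.
\end{remark}

\section{A Counterexample in the Stabilizer}

The second example comes from a root orthogonal to $\alpha_3$. Define
\[
\eta:=(1,\,t,\,-1,\,-t)=\alpha_1+(1+t)\,\alpha_2+t\,\alpha_3.
\]

\begin{lemma}\label{lem:z}
The vector $z:=(1-t+t^2)\,\alpha_1+(1-t)\,\eta$ is a root, and it is fixed
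by $\beta(\sigma_3)$.
\end{lemma}

\begin{proof}
By \eqref{eq:pairing}, we have $\pr{\alpha_1}{\eta}=\pr{\alpha_3}{\eta}=0$
and $\pr{\alpha_2}{\eta}=1+t^2$. So $\alpha_1$, $\eta$ and $\alpha_3$ are
mutually orthogonal, and $\beta(\sigma_3)=R_{\alpha_3}$ fixes $z$. Put
$s:=t+t^{-1}$. Then $\pr{\eta}{\eta}=(1+t^{-1})(1+t^2)=(1+t)s$, and
\[
\pr{z}{z}=(1+t)\bigl((s-1)^2+(2-s)s\bigr)=1+t.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Put
\[
A:=R_z^{2}\,\beta(\sigma_1)^{-2}\in\Gamma_4.
\]
By Lemma~\ref{lem:z} and \eqref{eq:conj}, $R_z$ commutes with
$\beta(\sigma_3)$, and hence so does $A$. Since $z|_{t=1}=\alpha_1$,
formula \eqref{eq:square} gives $A\equiv I$ modulo $(t-1)^2$.

At $t=-1$, we have $\pi(z)=3\,(1,0)+2\,(2,0)=(7,0)$, so
$\psi(R_z)=L^{49}$ by \eqref{eq:psi}. Thus $\psi(A)=L^{96}\in G$ and
$\chi\psi(A)=48$, and Lemma~\ref{lem:test} applies.
\end{proof}

\begin{remark}
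The root $z$ is a small modification of one that comes from a braid:
\[
\alpha_1\,\beta\bigl((\sigma_3\sigma_2\sigma_3)^2\bigr)
=(1-t+t^2)\,\alpha_1+t(1-t)\,\eta.
\]
Up to conventions, the orthogonal basis and this formula appear in
\cite[equations (8) and (9)]{Lee4}. Deleting the factor $t$ from the last
term changes neither the norm nor the value at $t=1$, but it moves the
image under $\pi$ from $(-1,0)$ to $(7,0)$.
\end{remark}

\end{document}
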